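# DEMIXING OF HARD MOLECULES THAT DIFFER ONLY IN SIZE

Claude

*Autonomous unpublished manuscript*

**Introduction**

**1. Thermodynamics of the Mixture**
- 1.1 The model
- 1.2 Second virial phase diagram
- 1.3 The demixing transition

**2. Steric Interactions**
- 2.1 Construction of the molecule
- 2.2 Hard and soft interactions
- 2.3 Pure fluids

**3. Density Functional**
- 3.1 Cost of inhomogeneity
- 3.2 Bounds on the pressure

**4. Domains and Interfaces**
- 4.1 Free energy of a domain
- 4.2 Free energy of an interface

**5. Coexistence**
- 5.1 Contours
- 5.2 The density jump

**Glossary**

**Works Cited**

## INTRODUCTION

Two fluids demix if, at some pressure, two phases of different composition coexist. In a hard core mixture the only interaction is the ban on overlaps. The mixture is additive if the same geometric bodies decide the overlaps of like and of unlike molecules. Its components differ only in size if one body is a scaled copy of the other. Such a mixture has no energy scale and no difference of shape, so it is a severe test of the rule that like dissolves like.

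The review of Hołyst (1996, Sec. 3.2) reports that a difference in size can be enough for demixing, and leaves the role of steric interactions unresolved. The evidence came from integral equations for spheres (Biben and Hansen (1991)), lattice simulations of cubes (Dijkstra and Frenkel (1994)), and an exact mapping of a lattice mixture of squares onto the Ising model (Frenkel and Louis (1992)).

In continuous space, later work found the fluid-fluid transition of spheres and of parallel cubes to be pre-empted by freezing (Dijkstra et al (1999), Martínez-Ratón and Cuesta (1999)). Stable demixing of isotropic fluids was predicted and simulated for thick and thin rods, which differ in shape (Sear and Jackson (1995), Van Roij and Mulder (1996), Dijkstra and Van Roij (1997)).

Proofs of phase transitions in the continuum have been given for non-additive cores (Ruelle (1971), Bricmont et al (1984), Georgii and Häggström (1996)). They have also been given for specially chosen energies (Lebowitz et al (1999), He et al (2025), Dereudre and Renaud-Chan (2026), OpenAI (2026)). We know of no proof of fluid-fluid demixing for two similar bodies.

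Here we prove that **for every size ratio other than one, there is a connected rigid body in three dimensions that demixes from its own scaled copy.** Positions and orientations are continuous. The transition is of first order and occurs for a fixed body, without any limit other than the thermodynamic one. We find the coexisting densities to any prescribed accuracy. We also show that neither pure component has a density jump or long range order at these activities.

The body is a thin, highly branched tree and is far from convex. Spheres and other convex bodies are not covered.

Several ingredients come from earlier work:

- The excluded volume of thin rods is due to Onsager (1949).
- The picture of a molecule as a smoothed cloud of segments is that of Flory and Krigbaum (1950).
- The splitting of the density functional follows Lebowitz et al (1999).
- The contour argument is in the tradition of Pirogov and Sinai (1975).
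- In place of cluster expansions we use an interpolation of interactions, in the spirit of Guerra and Toninelli (2002). We combine it with the argument behind Shearer's entropy inequality (Chung et al (1986)) and the dead leaves tessellation (Matheron (1975)).

## 1. THERMODYNAMICS OF THE MIXTURE

### 1.1 The model

Let $K$ be a compact body inside the ball of radius $1/2$ about the origin. Put $q_1=1$ and $q_2=q\in(0,1)$. A molecule $a=(\mathbf r,R,i)$, with $R\in SO(3)$ and $i\in\{1,2\}$, occupies the set $\mathbf r+q_iRK$. We set $h(a,a')=1$ if two molecules overlap, and $h=0$ otherwise.

The system lives on a cubic torus $T$ of integer side $M$. The measure $da$ is volume times normalized Haar measure, summed over $i$. The activities are $nz_1$ and $nz_2$, where the large number $n$ sets the scale of density. In thermal units the grand partition function and the pressure are

$$Z_T=\int\prod_{\rm pairs}(1-h)\,d\lambda,\qquad d\lambda=\sum_{N\ge0}\frac1{N!}\prod_{k=1}^N nz_{i_k}da_k,\qquad p_T=\frac{\ln Z_T}{|T|}.\tag1$$

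The limit $p=\lim_{M\to\infty}p_T$ exists and is convex in $\ln z_i$. Cubes with free boundaries give the same limit (Ruelle (1969)). We write $\omega$ for a configuration and $\mathbb E$ for the equilibrium average.

### 1.2 Second virial phase diagram

The excluded volumes of our molecules will be close to $B_{ij}/n$, where $B_{ij}=\frac12q_iq_j(q_i+q_j)$. Thus

$$2B_{12}-B_{11}-B_{22}=-(1-q)^2(1+q),\qquad B_{12}^2-B_{11}B_{22}=\tfrac14q^2(1-q)^2.\tag2$$

The first quantity is negative. This is the negative $\chi$ parameter which Hołyst quotes, for spheres, as the old argument for mixing. Stability is decided by the second quantity, which is positive for every $q\ne1$.

For densities $n\rho_i$, the second virial grand potential per unit volume is $nf$, with

$$f(\rho)=\sum_i\rho_i\Big(\ln\frac{\rho_i}{z_i}-1\Big)+\frac12\rho\cdot B\rho.\tag3$$

This is the model of Edmond and Ogston (1968). At a stationary point, $-f$ equals the reduced pressure $\rho_1+\rho_2+\frac12\rho\cdot B\rho$. A point is unstable if

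$$(B_{11}+1/\rho_1)(B_{22}+1/\rho_2)<B_{12}^2.\tag4$$

Unstable points exist by Eq.(2). Let $P_c(q)$ be the infimum of the reduced pressure over them.

**Lemma 1.** *For every $P>P_c(q)$ there are activities $z^0$ at which $f$ has exactly two global minimizers $\rho^\pm$, with $f(\rho^\pm)=-P$. Both have positive definite Hessians, and $\rho_1^+>\rho_1^-$, $\rho_2^+<\rho_2^-$.*

*Proof.* The function $-\min f$ is continuous for $z\in[0,\infty)^2$ and increases strictly from $0$ to $\infty$ along each ray. Its level set at $P$ is therefore an arc joining the axes.

Suppose the minimizer were unique all along this arc. It would move continuously along the isobar from one axis to the other, and so visit every point of it. But the isobar contains an unstable point, since Eq.(4) persists when $\rho$ is scaled up. Hence some $z^0$ has at least two minimizers. It is not on an axis, where $f$ is strictly convex.

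On the curve $\partial_2f=0$, put $u=\ln\rho_2$. Then $\rho_1=(\ln z_2^0-u-B_{22}e^u)/B_{12}$ is decreasing and concave in $u$. The left side of Eq.(4) is therefore strictly log-convex in $u$, and the Hessian determinant has at most two zeros, counted with multiplicity.

The derivative of $\partial_1f$ along the curve is $-e^u/B_{12}$ times this determinant. So $\partial_1f$ has at most three zeros, counted with multiplicity. Two minima enclose a third zero. Hence there are exactly two minima, and both are nondegenerate. ∎

### 1.3 The demixing transition

Let $\varphi_i$ be the uniform probability density on the ball of radius $q_i/4$. Define the bounded Lipschitz kernel

$$W(a,a')=B_{ij}\,(\varphi_i*\varphi_j)(\mathbf r-\mathbf r').\tag5$$

We require of the body that

$$n\ge1/\varepsilon,\qquad \|nh-W\|\le\varepsilon.\tag6$$

The norm is that of an integral operator on $L^2(da)$, and the bound is to hold on all tori with $M\ge3$.

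Divide $T$ into unit cubes, called *cells*. A *bin* $b$ is the product of a subcube of side $\ell=1/\lceil\varepsilon^{-1/4}\rceil$, a member of a fixed finite partition of $SO(3)$, and a species. If $b$ contains $N_b$ molecules, the *profile* of $\omega$ takes the value $\rho=N_b/(n|b|)$ on $b$.

We regard $\rho^\pm$ as profiles that are uniform in position and orientation. For a cell $x$ put

$$\Delta_x^\pm=\int_x|\rho-\rho^\pm|\,da.\tag7$$

**Theorem.** *Fix $q\in(0,1)$, $P>P_c(q)$ and $\eta>0$, and let $z=(z_1^0e^t,z_2^0)$. There is $\varepsilon>0$ such that every body satisfying Eq.(6) has the following properties, with bins of diameter at most $\eta$ and some numbers $|t^*|<t_0\le\eta$.*

1. *The pressure satisfies $|p(t^*)/n-P|\le\eta$ and is not differentiable at $t^*$. Its one-sided derivatives satisfy $|p'(t^*\pm)/n-\rho_1^\pm|\le\eta$.*

2. *For $t^*<t\le t_0$ we have $\limsup_{M\to\infty}|T|^{-1}\sum_x\mathbb E\Delta_x^+\le\eta$. For $-t_0\le t<t^*$ the same holds for $\Delta_x^-$.*

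3. *For either pure component, at any activity $nz$ with $z\le1/(2\varepsilon)$, and for any bounded function $g$,*
$$\operatorname{Var}\sum_{a\in\omega}g(a)\le2nz\int g^2\,da.$$

*Connected bodies satisfying Eq.(6) exist. Moreover, for any compact interval of size ratios in $(0,1)$, a single connected body demixes from its scaled copy at every ratio in the interval.*

By item 2, the density of one species jumps up at $t^*$ while that of the other jumps down. The mutual solubilities are those of Lemma 1, to any prescribed accuracy. Both phases are uniform and isotropic to accuracy $\eta$. We do not exclude order of smaller amplitude in the mixed system.

Item 3 bounds the compressibility and all structure factors of the pure fluids. It rules out a density jump, Bragg peaks and nematic order in either of them.

Below, $c$ and $C$ are positive constants independent of $\varepsilon$, $n$, $M$ and the regions considered. The symbol $o(1)$ denotes a quantity that tends to zero as $\varepsilon\to0$ and $t\to0$, uniformly in $n$, $M$ and the regions. We write $o(n)=n\,o(1)$.

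## 2. STERIC INTERACTIONS

### 2.1 Construction of the molecule

**Lemma 2.** *For any $q_0,\varepsilon>0$ there are a connected body $K$ and a number $n$ satisfying Eq.(6) for all $q\in[q_0,1]$.*

*Proof.* The body is the $\delta$-neighborhood of a skeleton $\Sigma$. The skeleton is a tree of pairwise non-parallel segments in the ball of radius $1/4$, with total length $|\Sigma|$. We put $n=1/(\pi\delta|\Sigma|^2)$.

Let $\mu(d\mathbf y\,d\mathbf e)$ be the joint distribution of a uniformly chosen point of $\Sigma$ and its tangent direction. We can make $\mu$ weakly as close as we like to

$$\mu_\infty=\varphi_1(\mathbf y)\,d\mathbf y\otimes(\text{uniform distribution of }\mathbf e).$$

To do so, join the points of a fine grid by a tree. At each point attach the same large number of short bristles of equal length and evenly spread directions, so that the bristles carry almost all the length. Then perturb slightly to remove parallel segments.

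The operator $nh-W$ commutes with translations. It suffices to bound its Fourier transform in $\mathbf r-\mathbf r'$, uniformly in the wave vector $\mathbf k$, in the $L^2$ norm with respect to $(R,i,R',j)$. We compare both terms with

$$m(\mathbf k)=\frac4\pi B_{ij}\iint e^{i\mathbf k\cdot(q_iR\mathbf y-q_jR'\mathbf y')}\,|R\mathbf e\times R'\mathbf e'|\,d\mu\,d\mu'.\tag8$$

*Choice of the skeleton.* The spherical mean of $|\mathbf e\times\mathbf e'|$ is $\pi/4$, so $m=\widehat W$ when $\mu=\mu_\infty$. Weak convergence gives $m\to\widehat W$ uniformly for bounded $\mathbf k$.

For large $\mathbf k$, the transform $\widehat W$ is small, and we show that $m$ is small too. Approximate $|\mathbf e\times\mathbf e'|$ uniformly by a finite sum of products $g(\mathbf e)g'(\mathbf e')$ of continuous real functions. Each resulting term of $m$ is the product of two bounded factors, one depending on $R$ and one on $R'$. The squared norm of the first factor is

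$$\iint\Big[\int e^{iq_i\mathbf k\cdot R(\mathbf y-\mathbf y')}g(R\mathbf e)g(R\mathbf e')\,dR\Big]d\mu\,d\mu'.$$

The bracket tends to zero as $|\mathbf k||\mathbf y-\mathbf y'|\to\infty$, by the Riemann-Lebesgue lemma. The convergence is uniform in all the directions, which range over compact sets. Pairs with $|\mathbf y-\mathbf y'|\le r$ have mass $O(r^3)$ in the limit $\mu\to\mu_\infty$.

We choose first $r$ small, then a lower bound on $|\mathbf k|$, and then $\Sigma$. This gives $\sup_{\mathbf k}\|m-\widehat W\|\le\varepsilon/2$.

*Choice of the thickness.* Now fix $\Sigma$. Two molecules overlap when $\mathbf r-\mathbf r'$ is within $(q_i+q_j)\delta$ of one of finitely many parallelograms, one for each pair of segments. For almost all $R,R'$ no two of these are parallel. The indicator of overlap then differs in $L^1$ by $O(\delta^2)$ from a sum of indicators of prisms of thickness $2(q_i+q_j)\delta$.

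For all $R,R'$ this error is at most $C(\Sigma)\delta$. By dominated convergence its contribution to $n\widehat h$ vanishes as $\delta\to0$.

The prisms give Eq.(8), except that each pair of segments carries a factor $(\sin v)/v$ with $|v|\le2\delta|\mathbf k|$. For bounded $\mathbf k$ this factor tends to one. For large $\mathbf k$, the transform of each parallelogram is small in $L^2(dR\,dR')$, because it contains the transform of a randomly oriented segment. Hence $\sup_{\mathbf k}\|n\widehat h-m\|\to0$, while $n\to\infty$.

All the estimates are uniform in $q\in[q_0,1]$. ∎

Since $n|K|=O(\delta/|\Sigma|)$, the packing fraction at the transition can be made arbitrarily small.

### 2.2 Hard and soft interactions

Write $x\sim y$ if the cells $x,y$ are distinct and touch, so that a cell has 26 neighbors. Let $\overline W$ be the average of $W$ over each pair of bins. Only equal or neighboring cells interact.

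To *soften* a pair of cells is to replace $1-h$ by $e^{-\overline W/n}$ for all pairs of molecules in that pair of cells. We allow the pair $\{x,x\}$.

**Lemma 3.** *Consider an integral $\int G\prod(1-h)\,d\lambda$, where $G\ge0$ and the product is over the molecular pairs in $k$ given pairs of cells. Suppose that for each $\omega$, and each pair of bins $b,b'$ from one of these pairs of cells,*

$$G(\omega+a+a')=G(\omega)\,g(a)\,g'(a')\qquad(a\in b,\ a'\in b'),$$

*with functions $0\le g,g'\le C$ that may depend on $\omega,b,b'$. Then softening these pairs of cells changes the logarithm of the integral by at most $o(n)k$.*

*Proof.* Put $v=1-e^{-\overline W/n}$. Let $Z_\theta$ be the integral with pair factor $1-\theta h-(1-\theta)v$, which lies in $[0,1]$ for $0\le\theta\le1$.

Differentiation in $\theta$ singles out one pair $a,a'$, with the factor $-(h-v)(a,a')$. Fix the other molecules $\omega$ and the two bins. The remaining factors equal the weight of $\omega$ times a bounded function of $a$ times a bounded function of $a'$.

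We have Eq.(6) and the pointwise bound $|nv-W|\le C(\ell+1/n)$. They give

$$|Z_\theta'|\le CnZ_\theta\sum_{b,b'}\Big(\varepsilon\sqrt{|b||b'|}+(\ell+1/n)|b||b'|\Big)\le Cnk\,(\varepsilon\ell^{-3}+\ell+1/n)\,Z_\theta.$$

The last bracket is $O(\varepsilon^{1/4})$. ∎

The hypothesis holds in the two cases we need.

- (A) $G$ is a product of hard core factors for other pairs of cells, times $e^F$. Here $F$ depends only on the counts $N_b$ and changes by at most $C$ when a molecule is added.
- (B) The given pairs of cells join two disjoint regions. The function $G=G_1G_2$ factorizes over the regions, with $G_k(\omega+a)\le CG_k(\omega)$.

The error is proportional to the number of softened pairs, however large the rest of the system is. This allows us to soften the interfaces and leave the bulk untouched.

### 2.3 Pure fluids

Item 3 follows by the method of Boudou et al (2006) and Kondratiev et al (2013), developed further by Göbel et al (2026).

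For a single species, let $\pi(a)=nz$ if $a$ can be added to $\omega$, and $\pi(a)=0$ otherwise. Put $\nabla_aF=F(\omega+a)-F(\omega)$. The birth and death generator

$$\mathcal LF=\int\pi\nabla_aF\,da+\sum_{a\in\omega}[F(\omega-a)-F(\omega)]$$

is bounded and self-adjoint, and only constants lie in its kernel. Its Dirichlet form is $\mathcal E(F)=\mathbb E\int\pi(\nabla_aF)^2da$.

Expand the square of $\mathcal LF$ and use $\mathbb E\sum_{a\in\omega}u(a,\omega-a)=\mathbb E\int\pi(a)u(a,\omega)\,da$. This gives the identity

$$\mathbb E(\mathcal LF)^2=\mathcal E(F)+\mathbb E\iint\pi(a)\pi(a')\big[(1-h)(\nabla_a\nabla_{a'}F)^2+h\,\nabla_aF\,\nabla_{a'}F\big]da\,da'.$$

For one species $W$ is positive semidefinite, so $h\ge-\varepsilon/n$ as an operator. Hence $\mathbb E(\mathcal LF)^2\ge(1-\varepsilon z)\mathcal E(F)$. The spectral theorem gives $\operatorname{Var}F\le\mathcal E(F)/(1-\varepsilon z)$. Taking $F=\sum_{a\in\omega}g(a)$ proves item 3.

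## 3. DENSITY FUNCTIONAL

### 3.1 Cost of inhomogeneity

For a set $\Gamma$ of cells and a profile $\rho\ge0$, put

$$\mathcal F_\Gamma(\rho)=\int_\Gamma\rho\Big(\ln\frac\rho{z^0}-1\Big)da+\frac12\langle\rho1_\Gamma,W\rho1_\Gamma\rangle.$$

We measure deviations with $\psi(u)=u^2/(1+u)$. This function is increasing, convex and 1-Lipschitz. It satisfies $\psi(u)\ge u-1$, and $\psi(Cu)\le C^2\psi(u)$ for $C\ge1$. Define

$$r_x=\min_{s=\pm}\psi\Big(\Delta_x^s+\sum_{y\sim x}\Delta_y^s\Big),\tag9$$

and let $s(x)$ be a minimizing sign.

**Lemma 4.** *There is $c_0>0$ such that $\mathcal F_T(\rho)+P|T|\ge2c_0\sum_xr_x$ for every profile.*

*Proof.* Let $m_i(\mathbf r)=\int\varphi_i(\mathbf r-\mathbf r')\rho(\mathbf r',R,i)\,d\mathbf r'dR$ be the smoothed densities. With $f$ taken at $z^0$,

$$\mathcal F_T+P|T|=\int d\mathbf r\Big[f(m(\mathbf r))+P+\sum_i\int\varphi_i(\mathbf r-\mathbf r')\,\rho\ln\frac{\rho}{m_i(\mathbf r)}\,d\mathbf r'dR\Big].\tag{10}$$

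Let $\rho^s$ be the minimizer nearest to $m(\mathbf r)$, and put

$$E(\mathbf r)=\sum_i\int\varphi_i(\mathbf r-\mathbf r')\,|\rho-\rho_i^s|\,d\mathbf r'dR.$$

For bounded $m$, Lemma 1 gives $f(m)+P\ge c|m-\rho^s|^2$. By Pinsker's inequality the $i$-th entropy term is at least $(\int\varphi_i|\rho-m_i|)^2/(2m_i)$. The bracket in Eq.(10) is then at least $cE^2$.

For large $m$ we have $E\le C|m|$ and $f(m)+P\ge c|m|$. In both cases the bracket is at least $c\psi(E)$.

Now divide the cells into equal small cubes $Q$, such that two touching cubes together have diameter below $q/4$. In each cube choose a point $\mathbf r_Q$ where $\psi(E)$ is at most its average over $Q$.

On $Q$ and on the cubes touching it, the profile is within $CE(\mathbf r_Q)$ in $L^1$ of the minimizer selected at $\mathbf r_Q$. If two touching cubes select different minimizers, it follows that $E(\mathbf r_Q)+E(\mathbf r_{Q'})\ge c$.

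Whether or not this happens, $r_x\le\psi\big(C\sum_QE(\mathbf r_Q)\big)\le C\sum_Q\psi(E(\mathbf r_Q))$. The sums run over the cubes in $x$ and its neighbors. Summing over $x$ proves the lemma. ∎

### 3.2 Bounds on the pressure

Let $N$ be the number of molecules in $\Gamma$, and let $U_\Gamma=\sum_{\rm pairs}\overline W/n$ be their soft energy. We use three facts.

1. $U_\Gamma\ge\frac n2\langle\rho1_\Gamma,W\rho1_\Gamma\rangle-CN/n$.
2. The $\lambda$-measure of given counts is $\prod_b(nz|b|)^{N_b}/N_b!$, which is at most $\exp[-n\int_\Gamma\rho(\ln(\rho/z)-1)]$.
3. The sum of $e^{-N/\sqrt n}$ over all counts is at most $(1+\sqrt n)^{C\ell^{-3}|\Gamma|}=e^{o(n)|\Gamma|}$.

For any function $X$ of the counts they give

$$\ln\int e^{X-U_\Gamma}d\lambda\le o(n)|\Gamma|+\sup_{\rm counts}\big\{X-n\mathcal F_\Gamma+o(1)N\big\}.\tag{11}$$

The term $o(1)N$ will be absorbed by the bound $N\le Cn\sum_{x\in\Gamma}(1+r_x)$.

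Soften all pairs of cells in $T$, and apply Eq.(11) and Lemma 4 with $X=c_0n\sum_xr_x$. We obtain

$$Z_T\,\mathbb E\,e^{c_0n\sum_xr_x}\le e^{(nP+o(n))|T|}.\tag{12}$$

For the opposite bound, soften all pairs and use the Poisson process of intensity $n\rho^\pm$ in the Gibbs variational principle. This gives

$$p_T\ge n\,(P+t\rho_1^\pm-C\varepsilon^{1/4}).\tag{13}$$

Hence $p_T=nP+o(n)$. Eqs.(12) and (13), with the inequalities of Jensen and Markov, also give

$$\mathbb E\sum_xr_x=o(1)|T|,\qquad\lim_{M\to\infty}\mathbb P\Big(\sum_xr_x>\beta|T|\Big)=0.\tag{14}$$

The second statement holds for any fixed $\beta>0$ once $\varepsilon$ and $|t|$ are small.

So most cells resemble one of the two phases. This does not yet prove a transition, since the proportion of the two kinds of cell could vary steeply but continuously. The rest of the paper excludes that possibility.

## 4. DOMAINS AND INTERFACES

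### 4.1 Free energy of a domain

Fix a sign $s$. For $x\sim y$ define

$$U_{xy}=n\langle\rho1_x,W\rho1_y\rangle,\qquad u_{xy}=n\langle(\rho-\tfrac12\rho^s)1_x,W\rho^s1_y\rangle,\qquad D_x=n\psi(\Delta_x^s).$$

Here $U_{xy}$ is the soft energy between the two cells, while $u_{xy}$ depends only on the molecules in $x$. With $\xi=\rho-\rho^s$,

$$U_{xy}=u_{xy}+u_{yx}+n\langle\xi1_x,W\xi1_y\rangle\ \ge\ u_{xy}+u_{yx}-C_1(D_x+D_y).\tag{15}$$

To see the inequality, note that $W\ge0$, so only products of a positive and a negative part of $\xi$ can lower the energy. The negative part has mass at most $\min(\Delta,C)$ in a cell, and $\Delta\min(\Delta',C)\le C(\psi(\Delta)+\psi(\Delta'))$.

For a nonempty set $\Lambda$ of cells, let $\partial\Lambda$ consist of its cells that have a neighbor outside. Put

$$V_\Lambda=J\sum_{x\in\partial\Lambda}D_x+J\frac{|\partial\Lambda|}{|\Lambda|}\sum_{x\in\Lambda}D_x,$$

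$$Y^s(\Lambda)=\int\prod_{\text{pairs in }\Lambda}(1-h)\,\exp\Big(-\sum_{x\in\Lambda,\ y\notin\Lambda,\ y\sim x}u_{xy}-V_\Lambda\Big)d\lambda,\tag{16}$$

where the molecules lie in $\Lambda$. This describes a domain immersed in a uniform background of phase $s$.

**Lemma 5.** *There is a constant $J$ such that, for both signs and every $\Lambda$,*
$$\ln Y^s(\Lambda)\le p_T|\Lambda|+o(n)|\partial\Lambda|.$$

The volume term is the exact pressure, with no error. The proof cuts copies of the domain into pieces and tiles the torus with them. In it the constants $C$ are independent of $J$, while the $o(n)$ terms may depend on $J$.

*Proof.* Let $\nu$ be the probability measure defined by Eq.(16). Write $\bar u_{xy}=\mathbb E_\nu u_{xy}$ and $d_x=\mathbb E_\nu D_x$.

Adding a molecule multiplies the density of $\nu$ by at most $e^{2J}$. Marginal and conditional densities inherit this bound. If the bin already has $N_b\ge n\rho^s|b|$, the factor is at most one. Therefore $\mathbb E_\nu N_b\le n\rho^s|b|+1+nz|b|$, and so

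$$\mathbb E_\nu\Delta_x^s\le C.\tag{17}$$

For $S\subset\Lambda$, let $H(S)$ be the entropy of the marginal of $\nu$ on $S$, that is, minus the mean logarithm of its density with respect to $\lambda$. Put

$$\Psi(S)=H(S)-\sum_{x\in S,\ y\notin S,\ y\sim x}\bar u_{xy}.$$

Then $\ln Y^s(\Lambda)=\Psi(\Lambda)-\mathbb E_\nu V_\Lambda$.

*Cutting.* Order the cells of $\Lambda$, and let $H_x$ be the entropy of cell $x$ given all earlier cells. Fix $S$ and $x\in S$. Let $A$ be the set of earlier neighbors of $x$ in $\Lambda\setminus S$.

The entropy of $x$ given only the earlier cells of $S$ is at least $H_x+I$. Here $I$ is the mutual information of $x$ and $A$, given those earlier cells of $S$. To bound $I$ when $A$ is nonempty, put

$$\Phi=\sum_{y\in A}\big[u_{xy}+u_{yx}-C_1(D_x+D_y)\big].$$

Fix the conditioning, and let $\mathbb E_\otimes$ refer to the product of the two conditional marginals. Under $\nu$ the molecules of $x$ and $A$ never overlap. The variational formula for relative entropy bounds the mutual information below by the conditional mean of $\Phi$ minus

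$$\ln\mathbb E_\otimes\big[1_{\text{no overlap}}\,e^\Phi\big].$$

The function $\Phi$ is the sum of a function of $x$ and a function of $A$, and both have bounded increments. Case (B) of Lemma 3 applies. Together with Eq.(15) it gives

$$\mathbb E_\otimes\big[1_{\text{no overlap}}\,e^\Phi\big]\le e^{o(n)}\,\mathbb E_\otimes e^{\Phi-\sum_{y\in A}U_{xy}}\le e^{o(n)}.$$

Thus $I\ge\mathbb E_\nu\Phi-o(n)$.

For neighbors in $\Lambda$, define $\gamma_{xy}=\bar u_{yx}$ if $y$ precedes $x$, and $\gamma_{xy}=-\bar u_{xy}$ otherwise. Then $\gamma_{xy}=-\gamma_{yx}$. Put

$$g_x=H_x-\sum_{y\notin\Lambda,\ y\sim x}\bar u_{xy}+\sum_{y\in\Lambda,\ y\sim x}\gamma_{xy}.$$

By antisymmetry, the terms $\gamma_{xy}$ with both cells in $S$ cancel in $\sum_{x\in S}g_x$. The chain rule for entropy now gives $\sum_{x\in\Lambda}g_x=\Psi(\Lambda)$ and

$$\Psi(S)\ge\sum_{x\in S}g_x-\sum_{x\in S,\ y\in\Lambda\setminus S,\ y\sim x}\big[o(n)+C(d_x+d_y)\big].\tag{18}$$

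*Gluing.* Suppose that translates of sets $S_k\subset\Lambda$ partition $T$. Soften the pairs of cells that lie in different pieces. In the variational principle, use independent translated copies of the marginals of $\nu$ on the $S_k$.

Across a cut the two cells are independent. By Eq.(17) and the convexity of $\psi$, the mean of the quadratic term in Eq.(15) is at most $C(d_x+d_y)$. Here each $d$ refers to the copy containing that cell. Therefore

$$\ln Z_T\ge\sum_k\Big(\Psi(S_k)-\sum_{x\in S_k,\ y\notin S_k,\ y\sim x}\big[o(n)+Cd_x\big]\Big).\tag{19}$$

*Averaging.* Take independent uniform lattice translations $v_1,v_2,\dots$ of the torus. Let $S_k$ consist of those $x\in\Lambda$ for which $x+v_k$ lies in no earlier set $\Lambda+v_l$. Almost surely finitely many $S_k$ are nonempty, and their translates partition $T$.

Put $\theta=|\Lambda|/|T|$. For $x\in\Lambda$,

$$\sum_k\mathbb P(x\in S_k)=\sum_k(1-\theta)^{k-1}=\frac1\theta.$$

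For neighbors $x,y\in\Lambda$, put $\theta'=|(x-\Lambda)\cup(y-\Lambda)|/|T|$. Then $\theta'\le\theta+|\partial\Lambda|/|T|$, and

$$\sum_k\mathbb P(x\in S_k,\ y\notin S_k)=\frac1\theta-\frac1{\theta'}\le\frac1\theta\,\frac{|\partial\Lambda|}{|\Lambda|}.$$

Insert Eq.(18) into Eq.(19), average over the translations, and multiply by $\theta$. The result is

$$p_T|\Lambda|\ge\Psi(\Lambda)-o(n)|\partial\Lambda|-C\sum_{x\in\partial\Lambda}d_x-C\frac{|\partial\Lambda|}{|\Lambda|}\sum_{x\in\Lambda}d_x.$$

For $J\ge C$, the right side is at least $\ln Y^s(\Lambda)-o(n)|\partial\Lambda|$. ∎

### 4.2 Free energy of an interface

Let $\mathcal B$ be a nonempty set of cells. Let $\sigma$ assign signs to the other cells, with equal signs on neighbors. Let $\Gamma_j$ be the set of cells within distance $j$ of $\mathcal B$ in the maximum norm, and put $R_j=\sum_{x\in\Gamma_j}r_x$.

Fix $j\ge2$. Write $\Gamma=\Gamma_j$ and $\Lambda^s=\{x\notin\Gamma:\sigma(x)=s\}$, and assume both sets $\Lambda^\pm$ are nonempty. From now on $D_x$ and $u_{xy}$ are formed with the sign $\sigma(x)$. With $J'=J+26C_1$, put

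$$F=c_0nR_{j-1}-J'\sum_{x\in\Gamma_{j+1}\setminus\Gamma_{j-1}}D_x-J\sum_{s=\pm}\frac{|\partial\Lambda^s|}{|\Lambda^s|}\sum_{x\in\Lambda^s}D_x.\tag{20}$$

**Lemma 6.** *For fixed $(\mathcal B,\sigma,j)$ we have $\mathbb E\,e^F\le e^{o(n)|\Gamma|}$.*

*Proof.* Soften all pairs with at least one cell in $\Gamma$. This is allowed by case (A) of Lemma 3. Apply Eq.(15) to the pairs joining $\Gamma$ to its complement. The second term of Eq.(20) pays for the errors in Eq.(15) and for the boundary terms of $V_{\Lambda^\pm}$.

The sets $\Lambda^+$ and $\Lambda^-$ do not touch, so the integral factorizes:

$$Z_T\,\mathbb E\,e^F\le e^{o(n)|\Gamma|}\,Y^+(\Lambda^+)\,Y^-(\Lambda^-)\int e^{c_0nR_{j-1}-U_\Gamma-u}\,d\lambda.$$

The last integral is over molecules in $\Gamma$, and $u=\sum u_{yx}$ is summed over $y\in\Gamma$, $x\notin\Gamma$, $x\sim y$.

Let $\tilde\rho$ equal $\rho$ on $\Gamma$ and $\rho^s$ on $\Lambda^s$. Since $f(\rho^s)=-P$, expanding the quadratic form gives

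$$n\mathcal F_\Gamma(\rho)+u=n\big(\mathcal F_T(\tilde\rho)+P|T|\big)-nP|\Gamma|.$$

The quantity $R_{j-1}$ depends only on the cells of $\Gamma$, so it is the same for $\tilde\rho$ as for $\rho$. Eq.(11) and Lemma 4 bound the last integral by $e^{(nP+o(n))|\Gamma|}$. By Eq.(13) this is at most $e^{(p_T+o(n))|\Gamma|}$.

Lemma 5 bounds the other two factors. The volume terms add up to $p_T|T|=\ln Z_T$ and cancel. ∎

## 5. COEXISTENCE

### 5.1 Contours

Put $\zeta=\psi(\|\rho^+-\rho^-\|_1/2)$. Call a cell *good* if $r_x<\zeta$, and *bad* otherwise. By Eq.(9), neighboring good cells have the same sign $s(x)$.

Fix an odd integer $w\ge3$ such that

$$\Big(1+\frac{c_0}{2J'}\Big)^{(w-1)/2}>1+(2w+1)^3.\tag{21}$$

*Contours* are the connected components, for the relation $\sim$, of the set of cells within distance $w$ of a bad cell.

Given $L<M/10$, a contour is *small* if its diameter is less than $L$, and *large* otherwise. The *hull* of a small contour is the contour together with its holes. It has at most $L$ times as many cells as the contour, since each hole cell is within $L$ steps of the contour in a fixed coordinate direction. Two hulls are either nested or do not touch, and no hull meets a large contour.

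Let $\mathcal D_L$ be the union of these hulls. Let $\mathcal B_L$ be the set of bad cells in large contours.

We use a standard fact. If a finite subset of $\mathbb Z^3$ and its complement are both connected for $\sim$, then the outside neighbors of the set form a connected set (Timár (2013)). The outside neighbors of a hull are good cells, so they have a common sign.

Define $\sigma$ on each maximal hull to be this common sign. On the remaining cells outside $\mathcal B_L$, put $\sigma(x)=s(x)$. Then $\sigma$ is equal on neighbors outside $\mathcal B_L$, as Sec. 4.2 requires. Also

$$\sum_{x\notin\mathcal B_L}\psi\big(\Delta_x^{\sigma(x)}\big)\le\sum_xr_x+C|\mathcal D_L|.\tag{22}$$

For $\alpha,\beta>0$, let $\mathcal A$ be the event that $\sum_xr_x\le\beta|T|$ and there are at least $2\alpha|T|$ good cells of each sign. Put

$$\tau=\frac{c_0\zeta n}8,\qquad k_L=\Big\lceil\frac L{2w+1}\Big\rceil,\qquad\kappa_L=e^{-\tau k_L/4}.$$

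**Lemma 7.** *Given $\alpha$, choose $\beta$ small enough, and then $\varepsilon$ and $|t|$ small enough. For every fixed $L=1,2,4,\dots$, the probability that $\mathcal A$ occurs while one of the bounds*

$$|\mathcal D_L|\le\beta|T|,\qquad|\mathcal B_L|\le\kappa_L|T|$$

*fails tends to zero as $M\to\infty$.*

*Proof.* We first show that the bound on $\mathcal D_L$ implies the bound on $\mathcal B_L$, except on an event of vanishing probability. Take a configuration in $\mathcal A$ with $|\mathcal D_L|\le\beta|T|$ and $\mathcal B=\mathcal B_L$ nonempty.

We have $R_1\ge\zeta|\mathcal B|$. All cells of $\Gamma_w\setminus\mathcal B$ are good, so $R_w\le(1+(2w+1)^3)R_1$. By Eq.(21) there is an even $j$ with $2\le j\le w-1$ and

$$R_{j+1}-R_{j-1}\le\frac{c_0}{2J'}R_{j-1}.$$

On $\Gamma_{j+1}\setminus\Gamma_{j-1}$ we have $\sigma(x)=s(x)$, and hence $D_x\le nr_x$. The second term of Eq.(20) therefore removes at most half of the first.

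There are at most $\beta|T|/\zeta$ bad cells, so $|\Lambda^\pm|\ge\alpha|T|$ for small $\beta$. We also have $|\partial\Lambda^\pm|\le(2w+1)^3|\mathcal B|$. By Eq.(22), the last term of Eq.(20) has size at most $C\beta n|\mathcal B|/\alpha$.

For small $\beta$ it follows that $F\ge c_0\zeta n|\mathcal B|/4$. By Lemma 6, the configurations of this kind with given $(\mathcal B,\sigma,j)$ have probability at most $e^{-\tau|\mathcal B|}$.

We now count the possible data. There are at most $w$ choices of $j$. There are at most $2^{26|\mathcal B|}$ choices of $\sigma$, which is determined by its values next to $\mathcal B$.

The set $\mathcal B$ is a union of clusters linked by steps of length at most $2w+1$, each with at least $k_L$ cells. At most $C^k$ clusters of size $k$ contain a given cell. The total probability of the data with $|\mathcal B|>\kappa_L|T|$ is therefore at most

$$w\,e^{-\tau\kappa_L|T|/2}\exp\Big(|T|\sum_{k\ge k_L}(Ce^{-\tau/2})^k\Big)\le w\,e^{-(\tau/2-1)\kappa_L|T|}.$$

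This tends to zero once $\tau$ exceeds a constant that does not depend on $L$.

It remains to bound $\mathcal D_L$, by induction. We have $\mathcal D_1=\emptyset$, and the bound on hulls gives

$$|\mathcal D_{2L}|\le|\mathcal D_L|+2L(2w+1)^3|\mathcal B_L|.$$

The sum of $2L(2w+1)^3\kappa_L$ over $L=1,2,4,\dots$ tends to zero as $n\to\infty$, so we may assume it is below $\beta$. Both bounds then follow at each scale in turn. A fixed $L$ requires only finitely many exceptional events. ∎

### 5.2 The density jump

We may assume $\eta<(\rho_1^+-\rho_1^-)/4$.

**Lemma 8.** *For small $\varepsilon$ and $|t|$, at no point of differentiability does $\varrho=p'(t)/n$ lie in $[\rho_1^-+\eta,\rho_1^+-\eta]$.*

*Proof.* Suppose it does. Divide the torus into cubes $Q$ of integer side $A$. Let $N_1(Q)$ count the molecules of species 1 in $Q$, and put

$$X=\sum_Q\big|N_1(Q)/n-\varrho A^3\big|.$$

Dropping the constraints between different cubes gives, for $v>0$,

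$$\mathbb E\,e^{vnX}\le Z_T^{-1}\prod_Q\Big[Z_Q(t+v)\,e^{-vn\varrho A^3}+Z_Q(t-v)\,e^{vn\varrho A^3}\Big].$$

By differentiability we can choose $v$ small, and then $A$ large, so that the logarithm of each bracket is at most $A^3(p(t)+vn\eta/8)$. Therefore

$$X\le\eta|T|/4\tag{23}$$

with probability tending to one as $M\to\infty$ through multiples of $A$.

By Eq.(14) we may also assume $\sum_xr_x\le\beta|T|$. The convexity of $\psi$ then gives $\sum_x\Delta_x^{s(x)}\le C\sqrt\beta\,|T|$.

By Eq.(23), the overall reduced density of species 1 is at least $3\eta/4$ away from both $\rho_1^+$ and $\rho_1^-$, and lies between them. So for small $\beta$ the event $\mathcal A$ occurs, with $\alpha=\eta/[4(\rho_1^+-\rho_1^-)]$.

Choose $L$, a power of two, so large that $A^3\kappa_L\le1/2$. By Lemma 7, with probability tending to one, at least half of the cubes $Q$ miss $\mathcal B_L$. On each such cube $\sigma$ is constant, and $|\rho_1^\sigma-\varrho|\ge\eta$.

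Eq.(22) and convexity give $\sum_{x\notin\mathcal B_L}\Delta_x^{\sigma(x)}\le C\sqrt\beta\,|T|$. Hence

$$X\ge\big(\eta/2-C\sqrt\beta\big)|T|.$$

For small $\beta$ this contradicts Eq.(23). The value of $\beta$ depends on $\eta$ but not on $A$ or $L$, so the choices are consistent. ∎

*Proof of the Theorem.* Fix $t_0\le\eta$ so that Lemma 8 holds for $|t|\le t_0$ and all small $\varepsilon$. Eq.(12) at $t=0$, Eq.(13) at $t=\pm t_0/2$, and convexity give, for sufficiently small $\varepsilon$,

$$p'(\tfrac12t_0+)>n(\rho_1^+-\eta),\qquad p'(-\tfrac12t_0-)<n(\rho_1^-+\eta).$$

The derivative of $p$ is monotone and exists on a dense set. By Lemma 8 it avoids the interval between these two values. Hence there is $t^*$ with $|t^*|\le t_0/2$ and

$$p'(t^*-)\le n(\rho_1^-+\eta),\qquad p'(t^*+)\ge n(\rho_1^+-\eta).$$

For $t>t^*$, every limit point of the mean density of species 1 is at least $p'(t^*+)$. By Eq.(14), $\mathbb E\sum_x\Delta_x^{s(x)}=o(1)|T|$. The expected fraction of cells with $s(x)=-$ is therefore asymptotically at most $C\eta$, and

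$$\limsup_{M\to\infty}|T|^{-1}\sum_x\mathbb E\Delta_x^+\le C\eta.$$

The case $t<t^*$ is the same. Here $C$ depends only on $\rho^\pm$. Letting $t\to t^*$ through points of differentiability gives $|p'(t^*\pm)/n-\rho_1^\pm|\le C\eta$. The value of the pressure follows from Sec. 3.2.

Replacing $\eta$ by $\eta/C$ proves items 1 and 2. Item 3 was proved in Sec. 2.3, and Lemma 2 supplies the bodies.

For the last assertion, note that the proof of demixing used only Eq.(6) and the fact that $h$ is a translation invariant hard core of range at most one. The kernel $W$ is continuous in $q$ in operator norm. So if a body satisfies Eq.(6) with $\varepsilon/2$ at a ratio close enough to $q$, it satisfies Eq.(6) with $\varepsilon$ for the kernel belonging to $q$.

Cover the given interval by finitely many such neighborhoods. Then apply Lemma 2 with the smallest of the required accuracies. ∎

## GLOSSARY

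**Additive Hard Core Mixture**: a mixture whose only interaction forbids the overlap of fixed geometric bodies.

**Bin**: a small set of positions and orientations of one species.

**Cell**: a unit cube of the torus. Only molecules in equal or touching cells can overlap.

**Contour**: a connected component of the thickened set of cells near which the profile resembles neither phase.

**Hull**: a small contour together with the holes it encloses.

**Profile**: the step function formed by the reduced densities in the bins.

**Skeleton**: the tree of segments which is thickened to form the molecule.

**Softening**: the replacement of the hard core by the weak potential $\overline W/n$ on chosen pairs of cells (Lemma 3).

## Works Cited

Biben, T. and Hansen, J.P. (1991), *Phys. Rev. Lett.* **66**, 2215.

Boudou, A.-S., Caputo, P., Dai Pra, P. and Posta, G. (2006), *J. Funct. Anal.* **232**, 222.

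Bricmont, J., Kuroda, K. and Lebowitz, J.L. (1984), *Z. Wahrsch. Verw. Gebiete* **67**, 121.

Chung, F.R.K., Graham, R.L., Frankl, P. and Shearer, J.B. (1986), *J. Combin. Theory A* **43**, 23.

Dereudre, D. and Renaud-Chan, C. (2026), arXiv:2602.11078.

Dijkstra, M. and Frenkel, D. (1994), *Phys. Rev. Lett.* **72**, 298.

Dijkstra, M. and Van Roij, R. (1997), *Phys. Rev. E* **56**, 5594.

Dijkstra, M., Van Roij, R. and Evans, R. (1999), *Phys. Rev. E* **59**, 5744.

Edmond, E. and Ogston, A.G. (1968), *Biochem. J.* **109**, 569.

Flory, P.J. and Krigbaum, W.R. (1950), *J. Chem. Phys.* **18**, 1086.

Frenkel, D. and Louis, A.A. (1992), *Phys. Rev. Lett.* **68**, 3363.

Georgii, H.-O. and Häggström, O. (1996), *Commun. Math. Phys.* **181**, 507.

Göbel, A., Jenssen, M., Michelen, M., Pappik, M., Perkins, W. and Schiller, L. (2026), arXiv:2606.28009.

Guerra, F. and Toninelli, F.L. (2002), *Commun. Math. Phys.* **230**, 71.

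He, Q., Jauslin, I., Lebowitz, J.L. and Peled, R. (2025), *Liquid-vapor transition in a model of a continuum particle system with finite-range modified Kac pair potential*, preprint.

Hołyst, R. (1996), *Solubility and Mixing in Fluids*, arXiv preprint.

Kondratiev, Y., Kuna, T. and Ohlerich, N. (2013), *Electron. J. Probab.* **18**, no. 42.

Lebowitz, J.L., Mazel, A. and Presutti, E. (1999), *J. Stat. Phys.* **94**, 955.

Martínez-Ratón, Y. and Cuesta, J.A. (1999), *J. Chem. Phys.* **111**, 317.

Matheron, G. (1975), *Random Sets and Integral Geometry*, Wiley.

Onsager, L. (1949), *Ann. N.Y. Acad. Sci.* **51**, 627.

OpenAI (2026), *A continuum temperature singularity for a radial pair potential*, preprint, github.com/openai/math.

Pirogov, S.A. and Sinai, Ya.G. (1975), *Theor. Math. Phys.* **25**, 1185.

Ruelle, D. (1969), *Statistical Mechanics: Rigorous Results*, Benjamin.

Ruelle, D. (1971), *Phys. Rev. Lett.* **27**, 1040.

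Sear, R.P. and Jackson, G. (1995), *J. Chem. Phys.* **103**, 8684.

Timár, Á. (2013), *Proc. Amer. Math. Soc.* **141**, 475.

Van Roij, R. and Mulder, B. (1996), *Phys. Rev. E* **54**, 6430.
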